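\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}
\DeclareMathOperator{\Var}{Var}

\title[Local limit theorem for interacting diffusions]{Local limit theorem for diffusions with mean-field volatility, with applications to arbitrary functionals of the empirical measure}
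\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When $N$ diffusions interact through their diffusion matrix, their law on path space is in general singular with respect to that of $N$ independent copies of the McKean--Vlasov limit. We prove that the singularity disappears when the particles are observed at finitely many times. The two laws are then mutually contiguous, and their log-likelihood ratio is asymptotically a constant plus a degenerate U-statistic, whose kernel we identify. The coefficients are bounded and uniformly elliptic, and they are only H\"older continuous, together with one linear functional derivative. The initial law and the strength of the interaction are arbitrary. As a consequence, limit theorems for i.i.d.\ samples carry over to the particle system, whatever the regularity of the statistic. In particular, the central limit theorem holds for every square integrable test function and every asymptotically linear functional of the empirical measure.
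\end{abstract}
\maketitle

\section{Introduction and notations}

The limit theory of functionals of an i.i.d.\ sample goes back to von Mises \cite{vM}. It now covers quantiles, degenerate U-statistics, transport costs and many other statistics with little or no smoothness, see \cite{vdV,dBL}. Much less is known when the sample is produced by the particle system
\begin{equation}\label{particles}
dY^i_t=b(Y^i_t,\mu^N_t)\,dt+\sigma(Y^i_t,\mu^N_t)\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{Y^j_t},
\end{equation}
with i.i.d.\ initial positions of law $\nu$. This system approximates the McKean--Vlasov equation
\begin{equation}\label{mkv}
dX_t=b(X_t,\mu_t)\,dt+\sigma(X_t,\mu_t)\,dW_t,\qquad \mu_t=\mathrm{Law}(X_t),\quad\mu_0=\nu .
\end{equation}

If $\sigma$ is elliptic and does not depend on the measure, the method of Sznitman \cite{Sz} and Shiga and Tanaka \cite{ST} links the two situations. Girsanov's theorem gives the density of \eqref{particles} with respect to independent copies of \eqref{mkv}. This density converges to the exponential of a double Wiener integral, and limit theorems for the particles follow from their i.i.d.\ counterparts by a change of measure.

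When $\sigma$ depends on the measure there is no such density, because the quadratic variation distinguishes a particle from its limit. Fluctuations have then been studied one class of functionals at a time. Smooth linear functionals are treated in \cite{HM,FM}. Jourdain and Tse \cite{JT} proved a central limit theorem (CLT) for nonlinear functionals of i.i.d.\ samples which needs a single linear functional derivative (see also \cite{FJ}). For the particle system they point out the failure of the Girsanov approach and use the master equation instead. This requires five L-derivatives of the functional and of the coefficients, and twelve moments of $\nu$. Recent developments include \cite{BS,PW}. For H\"older coefficients, Chaudru de Raynal and Frikha \cite{CF} obtained rates in the law of large numbers, but we know of no CLT. Entropy bounds for a class of smoother coefficients are proved in \cite{GGP}.

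We show that the change of measure survives at the level of finite-dimensional distributions. Let $P_N$ be the joint law of all $N$ particles at times $t_1<\dots<t_n$, and let $m$ be the law of $(X_{t_1},\dots,X_{t_n})$. Theorem \ref{main} states that
\begin{equation}\label{intro}
\frac{dP_N}{dm^{\otimes N}}(z_1,\dots,z_N)={\det}_2(I-A)^{1/2}\exp\Big(\frac1N\sum_{i<j}A(z_i,z_j)+o(1)\Big)
\end{equation}
in probability, where the Hilbert--Schmidt kernel $A$ is determined by a linear Volterra equation. Unlike \cite{JT}, we need boundedness and ellipticity. In exchange, the coefficients need no derivative in space, $\nu$ needs no moment, and the functional needs nothing beyond what the i.i.d.\ case asks for. For interactions through the drift, rough kernels are handled in \cite{WZZ,HZZ}, and descriptions of the $N$-particle law on the Gaussian space of fluctuations, close in spirit to \eqref{intro}, appear in \cite{DJ,ALF}. To our knowledge \eqref{intro} is new for interacting volatilities even when the coefficients are smooth.

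The proof has three ingredients. The first replaces Girsanov's theorem. The scores of independent particles are orthogonal, so the Duhamel formula comparing the two systems obeys a bound free of $N$. This bound diverges logarithmically at the observation time, and we remove the divergence by freezing the perturbation along a dyadic sequence of times. The second ingredient is to apply this formula to a small power of the observable, as in the proof of dimension-free Harnack inequalities \cite{ATW}. This gives contiguity, and then the CLT. The third shows that the likelihood ratio depends asymptotically on nothing but linear statistics. We measure the part which they do not explain. The Markov evolution cannot increase that part, and in a time $h$ it creates less of it than any power of $h$. Hence it vanishes.

Section 2 collects facts on independent samples. Section 3 states and proves the local limit theorem, and Section 4 applies it to nonlinear functionals. The estimates on one-particle transition densities are proved in the Appendix.

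\subsection{Notations}
On the set $\cP(\R^d)$ of all probability measures we use the total variation metric $W_0$ and the Wasserstein metric $\underline W$ with cost $|x-y|\wedge1$. For a signed measure $Q$, $\|Q\|$ is the total mass of $|Q|$. We fix $\alpha\in(0,1)$ and $\beta\in(\frac12,1]$ and put
\[
\omega(x,x')=(|x-x'|\wedge1)^\alpha,\qquad \gamma=\frac{\alpha(2\beta-1)}{4\beta}\in\Big(0,\frac\alpha4\Big].
\]
The space of bounded $\alpha$-H\"older functions is $C^\alpha$. For $x\in(\R^d)^N$, $\mu^x=\frac1N\sum_i\delta_{x_i}$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $|e|_q$ for the $\ell^q$ norm of an array $e=(e^1,\dots,e^N)$.

For a probability $m$ on a Polish space $\cZ$, $L^2_0(m)$ is the space of centred square integrable functions, and
\[
\eta^N(\varphi)=\frac1{\sqrt N}\sum_{i=1}^N\Big(\varphi(z_i)-\int\varphi\,dm\Big),\qquad z\in\cZ^N .
\]
Under $m^{\otimes N}$ these variables converge jointly in law to the centred Gaussian field $G$ with $\E[G(\varphi)^2]=\Var_m(\varphi)$. If $A$ is a self-adjoint Hilbert--Schmidt operator with eigenvalues $a_j$, then $\det_2(I-A)=\prod_j(1-a_j)e^{a_j}$. Constants $C$ never depend on $N$.

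\section{Linear functional derivatives and functions of independent samples}

\subsection{H\"older continuous functionals}

\begin{definition}
A bounded function $F:\R^d\times\cP(\R^d)\to\R$ belongs to $\cH$ if there is a bounded function $\ld F$ such that, for all values of the arguments,
\begin{gather}
F(x,\mu')-F(x,\mu)=\int_0^1\!\!\int\ld F(x,(1-\lambda)\mu+\lambda\mu',y)\,(\mu'-\mu)(dy)\,d\lambda,\label{H0}\\
\begin{split}
&|F(x,\mu)-F(x',\mu)|+\Big|\ld F(x,\mu,y)-\ld F(x',\mu',y')\Big|\\
&\hspace{4cm}\le C\big(|x-x'|^\alpha+|y-y'|^\alpha+\underline W(\mu,\mu')^\alpha\big),
\end{split}\label{H1}\\
\Big|\ld F(x,\mu,y)-\ld F(x,\mu',y)\Big|\le C\,W_0(\mu,\mu')^\beta .\label{H2}
\end{gather}
\end{definition}

Condition \eqref{H2} is the one introduced in \cite{JT} for i.i.d.\ samples. By \eqref{H0} and \eqref{H1}, every coupling $(\zeta,\zeta')$ of $\mu$ and $\mu'$ satisfies
\begin{equation}\label{coupl}
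|F(x,\mu)-F(x,\mu')|\le C\,\E\,\omega(\zeta,\zeta').
\end{equation}

\begin{example}
If $k\in C^\alpha(\R^{2d})$, then $F(x,\mu)=\int k(x,y)\mu(dy)$ is in $\cH$. So is any $C^2$ function of finitely many elements of $\cH$.
\end{example}

\begin{lemma}\label{iid}
Let $F\in\cH$, let $\zeta_1,\dots,\zeta_N$ be i.i.d.\ with law $\mu$, and let $f=\sqrt N\,[F(\zeta_1,\mu^\zeta)-F(\zeta_1,\mu)]$. With constants independent of $\mu$,
\[
\|f\|_q\le C_q\quad(q<\infty),\qquad |\E[f\,|\,\zeta_1]|\le CN^{1/2-\beta}.
\]
Moreover $f-\eta^N\big(\ld F(\zeta_1,\mu,\cdot)\big)\to0$ in $L^2$.
\end{lemma}

\begin{proof}
We use the martingale decomposition of \cite{JT}. Let $m_j=\mu+\frac1N\sum_{k\le j}(\delta_{\zeta_k}-\mu)$. Since $W_0(m_{j-1},m_j)\le1/N$, \eqref{H0} and \eqref{H2} give
\[
f=\frac1{\sqrt N}\sum_{j=2}^N\int\ld F(\zeta_1,m_{j-1},y)\,(\delta_{\zeta_j}-\mu)(dy)+O(N^{1/2-\beta}).
\]
The summands are bounded martingale increments, which proves both bounds. Replacing $m_{j-1}$ by $\mu$ makes a mean square error of at most $\frac CN\sum_j\E\,\underline W(m_{j-1},\mu)^{2\alpha}$. This tends to $0$ because $\underline W(m_j,\mu)\le\underline W(\frac1j\sum_{k\le j}\delta_{\zeta_k},\mu)$.
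\end{proof}

\subsection{Regular sequences}
We now make precise what it means to depend only on linear statistics. In this subsection expectations are taken under $m^{\otimes N}$.

\begin{definition}
A sequence of functions on $\cZ^N$ is \emph{simple} if it has the form $g_N=g(\eta^N(\varphi_1),\dots,\eta^N(\varphi_l))$, with $g$ bounded continuous and the $\varphi_j$ bounded measurable, none of them depending on $N$. We then write $g_\infty=g(G(\varphi_1),\dots,G(\varphi_l))$. A sequence $(R_N)$ is \emph{regular} if
\[
\inf_{g\text{ simple}}\ \limsup_N\E\big[|R_N-g_N|\wedge1\big]=0 .
\]
The \emph{defect} of a bounded sequence $Q=(Q_N)$ of signed measures on $\cZ^N$ is
\[
\Delta(Q)=\inf_{g\text{ simple}}\ \limsup_N\|Q_N-g_N\,m^{\otimes N}\| .
\]
\end{definition}

Regular sequences are tight and include $\eta^N(\varphi)$ for $\varphi\in L^2(m)$. A continuous function of finitely many regular sequences is regular. So is a sequence which can be approximated by regular ones in the sense of the definition. The defect is a seminorm. By truncation, $\Delta(R_Nm^{\otimes N})=0$ when $(R_N)$ is regular and uniformly integrable.

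\begin{lemma}\label{defect}
\begin{enumerate}
\item[(i)] Let $Q_{\tau,N}$ depend measurably on a real parameter $\tau$, with $\sup_N\|Q_{\tau,N}\|$ integrable. Then $\Delta(\int Q_\tau\,d\tau)\le\int\Delta(Q_\tau)\,d\tau$.
\item[(ii)] Let $\Pi:\cZ\to\cZ'$ be measurable. The image of $Q$ under $\Pi^{\otimes N}$ has defect at most $\Delta(Q)$, relative to the image of $m$.
\item[(iii)] Let $p$ be a Markov kernel from $\cZ$ to $\cZ'$ and let the $Q_N$ be probabilities. Let $(J_N)$ be regular for $m\otimes p$ and $(B_N)$ be regular for $m$, with
\[
\int|J_N(z,y)|\,p^{\otimes N}(z,dy)\le B_N(z)\quad\text{for all }z,\qquad\|B_N\|_{L^q(Q_N)}\le w,
\]
where $q>1$. Suppose that $J_N1_{\{B_N\le K\}}$ is uniformly integrable under $(m\otimes p)^{\otimes N}$ for each $K$. Then
\[
\Delta\big(J_N\,(Q_N\otimes p^{\otimes N})\big)\le3w\,\Delta(Q)^{1-1/q}.
\]
If $B_N=1$, the right-hand side may be replaced by $\Delta(Q)$.
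\end{enumerate}
\end{lemma}

\begin{proof}
(i) For simple sequences, $\lim_N\E|g_N-g'_N|=\E|g_\infty-g'_\infty|$. So there is a countable family $g^1=0,g^2,\dots$ which is dense for this distance. On a bounded interval let $l(\tau)\le k$ minimise $\limsup_N\|Q_{\tau,N}-g^l_Nm^{\otimes N}\|$, and put $l(\tau)=1$ elsewhere. The sequence $\int g^{l(\tau)}d\tau$ is simple. Apply Fatou's lemma, then let $k$ and the interval increase and use dominated convergence.

(ii) It suffices to show that the conditional expectation of a simple sequence given $(\Pi z_i)_i$ is regular. Trigonometric polynomials are dense in $L^1$ of a Gaussian law, so we may take $g_N=e^{\mathrm i\eta^N(\varphi)}$. Let $\bar\varphi=\E_m[\varphi\,|\,\Pi]$. A Taylor expansion shows that the conditional expectation is
\[
e^{\mathrm i\eta^N(\bar\varphi)}\prod_{j=1}^N\Big(1-\frac{\Var_m(\varphi\,|\,\Pi)(z_j)}{2N}+O(N^{-3/2})\Big),
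\]
and the product converges to a constant by the law of large numbers.

(iii) Let $\chi:\R_+\to[0,1]$ be continuous, equal to $1$ on $[0,K]$ and to $0$ beyond $2K$. Multiplying by $\chi(B_N)$ changes the measure by at most $w^qK^{1-q}$. Replacing then $Q_N$ by $g_Nm^{\otimes N}$ changes it by at most $2K\|Q_N-g_Nm^{\otimes N}\|$. The resulting density $g_N\chi(B_N)J_N$ is regular and uniformly integrable. So the defect is at most $w^qK^{1-q}+2K\Delta(Q)$, and we optimise in $K$. If $B_N=1$, no cutoff is needed.
\end{proof}

\section{Local limit theorem for interacting diffusions}

We assume from now on that
\begin{equation}\label{hyp}
\text{the entries of $b$ and $a=\sigma\sigma^T$ belong to $\cH$, and $a\ge\lambda_0I$ for some $\lambda_0>0$.}
\end{equation}
The initial law $\nu\in\cP(\R^d)$ is arbitrary. The martingale problem for \eqref{particles} is well posed \cite{SV}. Equation \eqref{mkv} has bounded continuous coefficients and hence a weak solution, which we fix. Its uniqueness will not be used.

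Put $c=(b,a/2)$ and $D=(\nabla,\nabla^2)$, so that $X$ is the Markov process with generator $\bar c_t\cdot D$, where $\bar c_t(x)=c(x,\mu_t)$. By \eqref{H1} and \eqref{coupl}, $\bar c$ is $\alpha$-H\"older in $x$ and $\frac\alpha2$-H\"older in $t$.

Fix $0\le t_1<\dots<t_n\le T$ and let $\cZ=(\R^d)^n$. Let $m$ be the law of $V=(X_{t_1},\dots,X_{t_n})$ and let $P_N$ be the law of $(V^1,\dots,V^N)$, where $V^i=(Y^i_{t_1},\dots,Y^i_{t_n})$. To $\varphi\in C^\alpha(\cZ)$ we associate the linear Volterra system
\begin{equation}\label{volterra}
u_r=\E\Big[\varphi(V)+\int_r^{t_n}\psi_v(X_v)\,dv\,\Big|\,(X_s)_{s\le r}\Big],\qquad
\psi_r(y)=\E\Big[\ld c(X_r,\mu_r,y)\cdot Du_r\Big].
\end{equation}
Here $u_r$ is a function of the current position and of the positions already observed, and $D$ acts on the current position. We check in Proposition \ref{clt} that the Picard series of \eqref{volterra} converges. We set $\widehat\varphi=\varphi(V)+\int_0^{t_n}\psi_r(X_r)\,dr$.

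\begin{theorem}\label{main}
Assume \eqref{hyp}. There is a positive self-adjoint operator $\Gamma$ on $L^2_0(m)$, bounded and with bounded inverse, such that $\langle\varphi,\Gamma\varphi\rangle=\Var(\widehat\varphi)$ for centred $\varphi\in C^\alpha(\cZ)$. It has the following properties.
\begin{enumerate}
\item[(i)] Under $P_N$, $\eta^N(\varphi)$ converges in law to $\cN(0,\langle\varphi,\Gamma\varphi\rangle)$ for every $\varphi\in L^2_0(m)$.
\item[(ii)] The operator $A=I-\Gamma^{-1}$ is Hilbert--Schmidt. Denoting its kernel by the same letter,
\[
\log\frac{dP_N}{dm^{\otimes N}}(z)-\frac1N\sum_{i<j}A(z_i,z_j)\longrightarrow\frac12\log{\det}_2(I-A)
\]
in probability under $m^{\otimes N}$ and under $P_N$.
\item[(iii)] The likelihood ratios are uniformly integrable under $m^{\otimes N}$, and the sequences $(P_N)$ and $(m^{\otimes N})$ are mutually contiguous.
\end{enumerate}
\end{theorem}

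\begin{remark}
For each $N$ the two laws are equivalent, since both processes have positive transition densities. The theorem fails for whole paths. Indeed, for $d=1$, $b=0$ and $a(x,\mu)=2+\int\cos y\,\mu(dy)$, the quadratic variation of $X$ is deterministic and that of $Y^1$ almost surely differs from it. Nor can ellipticity simply be dropped. Take $a=0$, $\nu=\frac12(\delta_0+\delta_1)$ and $b=\int k\,d\mu$, with $k=0$ near $0$ and $k=1$ near $1$. For small $t$ we have $X_t=X_0+t/2$ and $Y^1_t=Y^1_0+t\mu^N_0(\{1\})$, so the two laws are asymptotically singular.
\end{remark}

Below, constants may depend on $T$ and on the coefficients. Unless the times are explicitly fixed, they depend neither on $\nu$ nor on the times involved.

\subsection{Transition densities and moment bounds}
We shall perturb $\bar c$ by a constant $M$ in the product of $\R^d$ and the space of symmetric matrices. The next lemma is proved in the Appendix.

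\begin{lemma}\label{kernel}
There are $\eps_0,\kappa>0$ such that, for $|M|\le\eps_0$, the generator $(\bar c+M)\cdot D$ is uniformly elliptic and has a positive transition density $p^M_{s,t}(x,y)$, of class $C^{1,2}$ in $(s,x)$. For $0\le s<t\le T$ and $h=t-s$, the following holds.
\begin{enumerate}
\item[(i)] For $k=0,1,2$, $\ h^{k/2}|\nabla_x^kp^M_{s,t}|+|\partial_M^kp^M_{s,t}|\le Ch^{-d/2}e^{-|y-x|^2/(Ch)}$.
\item[(ii)] The scores $H^M_{s,t}=h\,D_xp^M_{s,t}/p^M_{s,t}$ and $S^M_{s,t}=\partial_Mp^M_{s,t}/p^M_{s,t}$ are centred under $p^M_{s,t}(x,y)\,dy$, and
\[
\int|H^M_{s,t}|^q\,p^M_{s,t}\,dy\le C_q\quad(q<\infty),\qquad\int|S^M_{s,t}|^{2+\kappa}\,p^M_{s,t}\,dy\le C .
\]
\item[(iii)] Fix $s,t$ and $K$. On $\{|y-x|\le K\}$ both scores are bounded, and as $M\to0$ they converge uniformly to their values at $M=0$.
\end{enumerate}
\end{lemma}

Let $\mathsf P_{s,t}$ be the operator with kernel $p^0_{s,t}$. By (i), for $\psi\in C^\alpha$,
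\begin{equation}\label{schauder}
|\nabla^k\mathsf P_{s,t}\psi|\le Ch^{(\alpha-k)/2}\|\psi\|_{C^\alpha}\quad(k=1,2),\qquad\|\mathsf P_{s,t}\psi\|_{C^\alpha}\le C\|\psi\|_{C^\alpha}.
\end{equation}

Let $\pi$ be the projection onto the ball $\{|M|\le\eps_0\}$, and put
\[
\theta^i(t,x)=\pi\big(c(x_i,\mu^x)-\bar c_t(x_i)\big),\qquad x\in(\R^d)^N .
\]
\emph{In the rest of this section, $Y$ and $P_N$ refer to the truncated system} with generator $\sum_i(\bar c_t(x_i)+\theta^i(t,x))\cdot D_i$, and $\theta_t=\theta(t,Y_t)$. Its martingale problem is well posed as well. We shall see in a moment that the truncation is harmless. We denote by $\mathbf X=(X^1,\dots,X^N)$ independent copies of $X$.

\begin{proposition}\label{moments}
Let $F\in\cH$ and $f_t(x)=\sqrt N\,[F(x_1,\mu^x)-F(x_1,\mu_t)]$. For $q<\infty$ and $0\le s<t\le T$,
\[
\|f_t(Y_t)\|_q\le C_q,\qquad\|f_t(Y_t)-f_s(Y_s)\|_q\le C_q(t-s)^\gamma .
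\]
The constants depend on $F$ only through the bounds in the definition of $\cH$.
\end{proposition}

\begin{proof}
Take $q$ even and put $h=t-s$. Let $Z$ be either $f_t(x_t)$ or $f_t(x_t)-f_s(x_s)$, seen as a function of the configurations at one or two times. Let $\ell_1=\sqrt N$ and $\ell_j=1/\sqrt N$ for $j\ge2$. If $x$ and $x'$ differ only in their $j$-th particle, then
\begin{equation}\label{diff1}
|f_t(x)-f_t(x')|\le C\ell_j\,\omega(x_j,x'_j).
\end{equation}

\step{First step: independent particles}
Consider the two-time case. Let the particles follow the limit dynamics from an arbitrary configuration at some time not exceeding $s$. Let $Z'$ be obtained from $Z$ by replacing $X^j$ with another process $X'^j$ following these dynamics, coupled in any way. We claim that
\begin{equation}\label{diff2}
\|Z\|_{2q}\le C\sqrt N\,h^{\alpha/2},\qquad\|Z-Z'\|_{2q}\le C\ell_j\,h^{\alpha/2}.
\end{equation}
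All displacements between $s$ and $t$ are $O(\sqrt h)$ in every $L^{q'}$. So the first bound follows from \eqref{H1} and \eqref{coupl}, and it implies the second for $j=1$. For $j\ge2$, \eqref{H0} gives, for $r\in\{s,t\}$,
\[
f_r(\mathbf X_r)-f_r(\mathbf X'_r)=\frac1{\sqrt N}\int_0^1\Big[\ld F(X^1_r,m_{r,\lambda},X^j_r)-\ld F(X^1_r,m_{r,\lambda},X'^j_r)\Big]d\lambda,
\]
where $m_{r,\lambda}$ interpolates the two empirical measures. We subtract the two identities and use \eqref{H1}, together with
\[
\underline W(m_{s,\lambda},m_{t,\lambda})\le\frac1N\sum_k|X^k_t-X^k_s|+|X'^j_t-X'^j_s|.
\]
This proves \eqref{diff2}.

For the i.i.d.\ system, reveal $X^2,\dots,X^N$ one at a time. By \eqref{diff2} with an independent copy, each martingale increment of $Z$ has $L^q$ norm at most $CN^{-1/2}h^{\alpha/2}$. Burkholder's inequality gives $\|Z-\E[Z|X^1]\|_q\le Ch^{\alpha/2}$. Lemma \ref{iid} and \eqref{diff2} give
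\[
\|\E[Z|X^1]\|_q\le C\min\big(N^{1/2-\beta},\sqrt N\,h^{\alpha/2}\big)\le Ch^\gamma .
\]
Hence $\|Z(\mathbf X)\|_q\le Ch^\gamma$ in the two-time case. In the one-time case, $\|Z(\mathbf X)\|_q\le C$ by Lemma \ref{iid}.

\step{Second step: derivatives of the conditional moments}
Let $u(r,x)$ be the expectation of $Z^q$ when the particles start from $x$ at time $r<t$ and follow the limit dynamics independently. For $r\ge s$, the configuration at time $s$ is a parameter. Let $r^+$ be the first time after $r$ on which $Z$ depends.

Given $j$, choose $X'^j_{r^+}$ as an independent copy of $X^j_{r^+}$. If $r^+=s$, couple $X'^j_t$ and $X^j_t$ maximally, given the positions at time $s$. Then $Z'$ has the law of $Z$ and is independent of $X^j_{r^+}$. As the score is centred,
\[
(r^+-r)\,D_ju(r,x)=\E\big[H^0_{r,r^+}(x_j,X^j_{r^+})\,(Z^q-Z'^q)\big].
\]
H\"older's inequality and Lemma \ref{kernel}(ii) yield
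\begin{equation}\label{Du}
|D_ju|\le\frac{C\,\|Z-Z'\|_{2q}}{r^+-r}\,u^{1-1/q}\le\ell_j\,k(r)\,u^{1-1/q},
\end{equation}
where
\[
k(r)=C(t-r)^{\alpha/2-1}\ \text{ if }r^+=t,\qquad k(r)=\frac{Ch^{\alpha/2}}{s-r}\Big(\frac{s-r}h\wedge1\Big)^{\alpha/(8q)}\ \text{ if }r^+=s .
\]
The case $r^+=t$ follows from \eqref{diff1}, and the case $s-r\ge h$ from \eqref{diff2}. When $0<s-r<h$, the gradient bound in Lemma \ref{kernel}(i) gives $\mathbb P(X^j_t\ne X'^j_t)\le C\sqrt{(s-r)/h}$. We then apply \eqref{diff1} at both times, with
\[
\|\omega(X^j_s,X'^j_s)\|_{2q}\le C(s-r)^{\alpha/2},\qquad\|\omega(X^j_t,X'^j_t)\|_{2q}\le Ch^{\alpha/2}\,\mathbb P(X^j_t\ne X'^j_t)^{1/(4q)}.
\]

\step{Third step: comparison}
The function $y(r)=\E\,u(r,Y_r)$ is continuous and goes from $\E[Z(\mathbf X)^q]$ to $\E[Z(Y)^q]$. By It\^o's formula, \eqref{Du} and exchangeability,
\[
y'(r)=\E\sum_j\theta^j_r\cdot D_ju(r,Y_r)\le2\sqrt N\,\|\theta^1_r\|_q\,k(r)\,y(r)^{1-1/q}.
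\]
Therefore
\begin{equation}\label{compare}
\|Z(Y)\|_q\le\|Z(\mathbf X)\|_q+\int_0^tk(r)\,\sqrt N\,\|\theta^1_r\|_q\,dr .
\end{equation}
Apply the one-time case to the entries of $c$. Gronwall's lemma with the kernel $(t-r)^{\alpha/2-1}$ gives $\sqrt N\|\theta^1_r\|_q\le C$. Both assertions now follow from \eqref{compare}, since in the two-time case $\int_0^tk\le Ch^{\alpha/2}(1+\log(T/h))\le Ch^\gamma$.
\end{proof}

By Kolmogorov's criterion, $\E\sup_{t\le T}|f_t(Y_t)|^q\le C_q$ for all $q$. Applied to the entries of $c$, this shows that the probability that some $|\theta^i_t|$ reaches $\eps_0$ before time $T$ is $O(N^{1-q/2})$. Up to that moment the truncated and the original system have the same law \cite[Chapter 10]{SV}. Their laws on $[0,T]$ thus differ by $o(1)$ in total variation, and it is enough to prove Theorem \ref{main} for the truncated system.

\subsection{A substitute for Girsanov's theorem}
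Fix $s<t$. Let $\Psi$ be a bounded continuous function of the configuration at time $t$. It may also depend continuously on the configurations at finitely many times up to $s$, which we do not display. For an array $M$ with $|M|_\infty\le\eps_0$, set
\[
u(r,x,M)=\int\Psi(y)\prod_{i=1}^Np^{M^i}_{r,t}(x_i,y_i)\,dy .
\]
Let $s_j=t-2^{-j}(t-s)$ and $M_j=\theta_{s_j}$ for $j\ge0$, and let $M_{-1}=0$. Starting from $(r,M)=(s,0)$, we perform two motions for each $j=0,1,\dots$
\begin{itemize}
\item The time stays at $r=s_j$, while $M=(1-\lambda)M_{j-1}+\lambda M_j$ and $\lambda$ runs over $[0,1]$. Here we put $e=M_j-M_{j-1}$ and $\xi=S$.
\item The array stays at $M=M_j$, while $r$ runs over $[s_j,s_{j+1}]$. Here we put $e=(\theta_r-M_j)/(t-r)$ and $\xi=H$.
\end{itemize}
Placing the parameter intervals end to end gives one parameter $\tau\in[0,\infty)$, which determines $r$, $M$, $e$ and $\xi$. The first motion corresponds to $\tau\in[0,1]$. The arrays $M$ and $e$ depend only on $Y_r$ and on $Y_{r'}$ for one deterministic $r'\in[s,r]$.

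By Proposition \ref{moments} and since $\pi$ is Lipschitz,
\begin{equation}\label{weights}
\big\||e|_2\big\|_q\le C_q\,w(\tau),\qquad\big\||e|_4\big\|_4\le CN^{-1/4}w(\tau),\qquad\int_1^\infty w(\tau)\,d\tau\le C(t-s)^\gamma .
\end{equation}
Here $w=1$ on $[0,1]$, $w=(t-r)^\gamma$ on the later motions of the first kind, and $w=(t-r)^{\gamma-1}$ on those of the second kind. Finally, let $u_\tau=u(r,Y_r,M)$ and
\[
v_\tau=\int\Psi(y)\,\Big(\sum_{i=1}^Ne^i\cdot\xi^{M^i}_{r,t}(Y^i_r,y_i)\Big)\prod_{i=1}^Np^{M^i}_{r,t}(Y^i_r,y_i)\,dy .
\]

\begin{lemma}\label{freeze}
If $\chi$ is concave and $C^2$ on a compact interval containing the values of $\Psi$, then
\[
\E\,\chi(\Psi(Y_t))\le\E\,\chi(u_0)+\int_0^\infty\E[\chi'(u_\tau)\,v_\tau]\,d\tau .
\]
Moreover $\E\,\Psi(Y_t)=\E\,u_1+\int_1^\infty\E\,v_\tau\,d\tau$.
\end{lemma}

\begin{proof}
Along motions of the first kind, $du_\tau=v_\tau\,d\tau$. Along motions of the second kind, It\^o's formula and the backward equation for $p^{M^i_j}$ show that $u_\tau$ is a continuous semimartingale with drift $\sum_i(\theta^i_r-M^i_j)\cdot D_iu=v_\tau$. The It\^o correction for $\chi(u_\tau)$ is nonpositive. As $\tau\to\infty$, $u_\tau\to\Psi(Y_t)$ boundedly, by continuity of $\Psi$. The scores are independent and centred under the product kernel, so $|v_\tau|\le C\sup|\Psi|\,|e|_2$. The integrals therefore converge by \eqref{weights}.
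\end{proof}

\begin{proposition}\label{contiguity}
For all measurable $\Psi_N:\cZ^N\to[0,1]$ and all $q\ge2$,
\begin{equation}\label{harnack}
\limsup_N\int\Psi_N\,dP_N\le\Big(\limsup_N\int\Psi_N\,dm^{\otimes N}\Big)^{1/q}+\frac{Cn}{\sqrt q},
\end{equation}
with $C$ independent of $q$. In particular $(P_N)$ is contiguous to $(m^{\otimes N})$.
\end{proposition}

\begin{proof}
By density in $L^1(P_N+m^{\otimes N})$ we may take $\Psi_N$ continuous. Its conditional expectations under $m^{\otimes N}$, given the observations up to a fixed time, are then continuous too. Let $\chi(u)=(u+\eps)^{1/q}$ with $\eps\in(0,1)$. We apply Lemma \ref{freeze} to these conditional expectations on each interval between consecutive points of $\{0,t_1,\dots,t_n\}$.

Split each score as $\xi=\xi'+\xi''$, where $\xi'$ is $\xi1_{\{|\xi|\le K\}}$ minus its mean. By Lemma \ref{kernel}(ii), $\xi''$ has $L^2$ norm at most $CK^{-\kappa/2}$. Under the product kernel, Bernstein's inequality gives
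\[
\Big\|\sum_ie^i\cdot\xi'_i\Big\|_q\le C\big(\sqrt q\,|e|_2+qK|e|_\infty\big).
\]
Since the observable takes values in $[0,1]$, H\"older's inequality yields
\[
|v_\tau|\le Cu_\tau^{1-1/q}\big(\sqrt q\,|e|_2+qK|e|_4\big)+CK^{-\kappa/2}|e|_2 .
\]
Now $\chi'(u)\le q^{-1}u^{1/q-1}$ and $\chi'\le1/\eps$. With $K=N^{1/8}$, \eqref{weights} gives
\[
\int_0^\infty\E[\chi'(u_\tau)|v_\tau|]\,d\tau\le C\big(q^{-1/2}+N^{-1/8}+\eps^{-1}N^{-\kappa/16}\big).
\]
We sum over the intervals, and use $\Psi_N\le\chi(\Psi_N)$ at time $t_n$ and Jensen's inequality at time $0$. Letting $N\to\infty$ and then $\eps\to0$ proves \eqref{harnack}.
\end{proof}

\subsection{Fluctuations of linear statistics}

\begin{proposition}\label{clt}
The operator $\Gamma$ of Theorem \ref{main} exists, assertion (i) holds, and $\Gamma-I$ is Hilbert--Schmidt. Let $(\phi_j)$ be an orthonormal basis of eigenvectors of $\Gamma$, with eigenvalues $\lambda_j$. The product
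\begin{equation}\label{rho}
\rho=\prod_j\lambda_j^{-1/2}\exp\Big(\frac12(1-\lambda_j^{-1})\,G(\phi_j)^2\Big)
\end{equation}
converges, is positive and has mean one. Every simple sequence satisfies
\begin{equation}\label{test}
\int g_N\,dP_N\longrightarrow\E[g_\infty\,\rho].
\end{equation}
Finally $\E[\rho^{1+\kappa_n}]\le C_n$, where $\kappa_n>0$ and $C_n$ depend on the observation times only through their number.
\end{proposition}

\begin{proof}
\step{First step: the Volterra system}
Let $\varphi\in C^\alpha(\cZ)$ and $\varpi(r)=\sum_k(t_k-r)^{\alpha/2-1}1_{\{r<t_k\}}$. By \eqref{schauder}, the conditional expectations of $\varphi(V)$ at the observation times are in $C^\alpha$. The two equations in \eqref{volterra} therefore give
\[
\sup|Du_r|\le C\varpi(r)+C\int_r^{t_n}(v-r)^{\alpha/2-1}\|\psi_v\|_{C^\alpha}\,dv,\qquad\|\psi_r\|_{C^\alpha}\le C\sup|Du_r| .
\]
The iterates of this weakly singular kernel decay faster than geometrically. So the Picard series converges, and $\sup|Du_r|+\|\psi_r\|_{C^\alpha}\le C\varpi(r)$. By \eqref{schauder} again, $\sup|\nabla u_r|\le C\sum_k(t_k-r)^{(\alpha-1)/2}1_{\{r<t_k\}}$, which is square integrable.

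\step{Second step: H\"older test functions}
Apply It\^o's formula along $Y^i$ to the conditional expectation of $\varphi$ and to each $\mathsf P_{\cdot,v}\psi_v$, and integrate in $v$. This gives
\[
\varphi(V^i)+\int_0^{t_n}\psi_r(Y^i_r)\,dr=u_0(Y^i_0)+\mathcal M^i+\int_0^{t_n}\theta^i_r\cdot Du_r(Y^i)\,dr,
\]
where $\mathcal M^i$ is the integral of $\nabla u_r(Y^i)$ against the martingale part of $Y^i$. Hence
\[
\eta^N(\varphi)=\frac1{\sqrt N}\sum_i\big(u_0(Y^i_0)-\E\widehat\varphi\big)+\frac1{\sqrt N}\sum_i\mathcal M^i+\int_0^{t_n}\mathcal E_r\,dr,
\]
with
\[
\mathcal E_r=\frac1{\sqrt N}\sum_i\theta^i_r\cdot Du_r(Y^i)-\sqrt N\int\psi_r\,d(\mu^N_r-\mu_r).
\]
Fix $r$ and evaluate $\mathcal E_r$ on $\mathbf X$ instead of $Y$. By Lemma \ref{iid} and the definition of $\psi_r$, it equals $N^{-3/2}\sum_{i,j}k(X^i,X^j)+o(1)$ in probability, where $k$ is bounded and centred in each variable. It thus tends to $0$. By Proposition \ref{contiguity}, with $r$ added to the observation times, the same holds for $Y$. Proposition \ref{moments} gives $\|\mathcal E_r\|_2\le C\varpi(r)$, so $\int\mathcal E_r\,dr\to0$ in $L^1$.

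The martingales $\mathcal M^i$ are orthogonal, and the bracket of $\mathcal M=N^{-1/2}\sum_i\mathcal M^i$ is bounded. By the law of large numbers, contiguity and $\|\theta^1_r\|_2\to0$, this bracket converges in probability to
\[
\E\int_0^{t_n}\nabla u_r\cdot a(X_r,\mu_r)\nabla u_r\,dr=\Var(\widehat\varphi)-\Var(u_0(X_0)).
\]
The equality is It\^o's formula along $X$. Since $\exp(\mathrm i\lambda\mathcal M+\lambda^2\langle\mathcal M\rangle/2)$ has conditional mean one given $Y_0$, the classical CLT for the initial term shows that $\eta^N(\varphi)$ converges in law to $\cN(0,\Var\widehat\varphi)$. Joint convergence follows by linearity.

\step{Third step: the covariance operator}
Take finitely many H\"older functions which are orthonormal in $L^2_0(m)$. Let $\Gamma'$ be their limiting covariance matrix under $P_N$, with eigenvalues $\lambda'_j$. By \eqref{harnack}, applied first to continuous functions, every Borel set $B$ satisfies
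\[
\cN(0,\Gamma')(B)\le\cN(0,I)(B)^{1/q}+Cn/\sqrt q .
\]
Choose $q$ so that the last term is at most $1/4$. Distinguishing whether $\cN(0,I)(B)\le4^{-q}$ or not, we get $W_0(\cN(0,\Gamma'),\cN(0,I))\le1-4^{-q}$. The Hellinger affinity of the two laws is therefore at least $4^{-q}$:
\[
\prod_j\Big(\frac{2\sqrt{\lambda'_j}}{1+\lambda'_j}\Big)^{1/2}\ge4^{-q}.
\]
It follows that $C_n^{-1}\le\lambda'_j\le C_n$ and $\sum_j(\lambda'_j-1)^2\le C_n$, whatever the finite family. As H\"older functions are dense, the form $\Var(\widehat\varphi)$ defines an operator $\Gamma$ with $C_n^{-1}\le\Gamma\le C_n$ and $\|\Gamma-I\|_{HS}^2\le C_n$.

If $\varphi$ is small in $L^2(m)$, then $\eta^N(\varphi)$ is small in probability under $m^{\otimes N}$. By \eqref{harnack} it is also small under $P_N$ for large $N$. This extends the CLT to $L^2_0(m)$.

The factors in \eqref{rho} are independent with mean one. Their moments of order $1+\kappa_n$ are
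\[
\lambda_j^{-\kappa_n/2}\big(1-\kappa_n(\lambda_j-1)\big)^{-1/2}=1+O\big((\lambda_j-1)^2\big)
\]
for $\kappa_n$ small. So the product converges in $L^{1+\kappa_n}$. With $a_j=1-\lambda_j^{-1}$ we have
\begin{equation}\label{logrho}
\log\rho=\frac12\sum_ja_j\big(G(\phi_j)^2-1\big)+\frac12\log{\det}_2(I-A),
\end{equation}
which is finite. After reweighting by $\rho$, the field $G$ is centred Gaussian with covariance $\Gamma$. This is \eqref{test}.
\end{proof}

\subsection{Convergence of the likelihood ratio}
We first check that the kernels in Lemma \ref{freeze} are regular. In the next lemma, $m'$ is the law of $X$ at finitely many times, the last of which is $r$, and $t>r$ is fixed. The position of particle $i$ at time $r$ is denoted by $x_i$.

\begin{lemma}\label{lan}
Let $M$ and $e$ be fixed linear combinations of the arrays $\theta(r',\cdot)$ at these times, with $|M|_\infty\le\eps_0$, and let $\xi\in\{H,S\}$. Put
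\[
L_N=\prod_i\frac{p^{M^i}_{r,t}}{p^0_{r,t}}(x_i,y_i),\qquad J_N=L_N\sum_ie^i\cdot\xi^{M^i}_{r,t}(x_i,y_i).
\]
Under $(m'\otimes p^0_{r,t})^{\otimes N}$, both sequences are regular. Moreover $L_N$ and $J_N1_{\{|e|_2\le K\}}$ are uniformly integrable for each $K$.
\end{lemma}

\begin{proof}
We omit the indices $r,t$. By Lemma \ref{iid}, $|M|_2$ and $|e|_2$ are tight, $|M|_\infty\to0$ in probability, and $\pi$ is inactive with probability tending to one. Approximate $\ld c(\cdot,\mu_{r'},\cdot)$ in $L^2(\mu_{r'}\otimes\mu_{r'})$ by finite sums of products of bounded functions. Lemma \ref{iid} then shows that $M$ and $e$ can be approximated, in probability for the norm $|\cdot|_2$, by arrays of the form $N^{-1/2}\sum_l\varphi_l(z_i)\,\eta^N(\psi_l)$. Consequently, for $e',e''\in\{M,e\}$, the sums
\begin{equation}\label{sums}
\sum_ie'^i\cdot B(x_i)\,e''^i\qquad\text{and}\qquad\sum_ie'^i\cdot\zeta(x_i,y_i)
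\end{equation}
are regular whenever $B$ is bounded and $\zeta(x,\cdot)$ is centred with bounded variance under $p^0(x,\cdot)$. For the first sum this is the law of large numbers. The second becomes $\sum_l\eta^N(\psi_l)\,\eta^N(\varphi_l\cdot\zeta)$ after approximation, and the error has small conditional variance.

The treatment of $L_N$ is Le Cam's expansion \cite[Chapter 7]{vdV}, carried out conditionally on $z$. Let $\Lambda_i=(p^{M^i}/p^0)^{1/2}(x_i,y_i)-1$, so that $2\E[\Lambda_i|z]=-\E[\Lambda_i^2|z]$. We have $\partial_M\sqrt{p^M}=\frac12S^M\sqrt{p^M}$. By Lemma \ref{kernel} this is continuous at $M=0$ in $L^2(dy)$, uniformly in $x$. Hence
\[
\E\big[|\Lambda_i-\tfrac12M^i\cdot S^0(x_i,y_i)|^2\,\big|\,z\big]=o(|M^i|^2)
\]
uniformly in $i$. Let $\mathcal I(x)$ be the covariance matrix of $S^0(x,\cdot)$ and $\mathcal V_N=\sum_iM^i\cdot\mathcal I(x_i)M^i$. The moment of order $2+\kappa$ gives $\max_i|\Lambda_i|\to0$ and $\sum_i\Lambda_i^2-\mathcal V_N/4\to0$ in probability. Expanding $2\log(1+\Lambda_i)$, we obtain
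\[
\log L_N=\sum_iM^i\cdot S^0(x_i,y_i)-\frac12\mathcal V_N+o(1)
\]
in probability. So $L_N$ is regular by \eqref{sums}. By Lyapunov's CLT, any limit in law of $L_N$ has the form $\exp(\sqrt{\mathcal V}Z-\mathcal V/2)$, with $Z$ standard normal and independent of $\mathcal V$. This limit has mean one, as does $L_N$. So $L_N$ is uniformly integrable.

For $R>0$ let $\xi_R=\xi^01_{\{|y-x|\le R\}}$ and
\[
\Sigma_R=\sum_ie^i\cdot\Big(\xi_R(x_i,y_i)-\int\xi_R\,p^{M^i}(x_i,y)\,dy\Big).
\]
By Lemma \ref{kernel}, $\int\xi_Rp^M\,dy=\int\xi_Rp^0\,dy+B(x)M+O(|M|^2)$ with $B$ bounded. Since $\sum_i|e^i||M^i|^2\le|e|_2|M|_2|M|_\infty\to0$, \eqref{sums} shows that $\Sigma_R$ is regular. Orthogonality under $\prod_ip^{M^i}$ gives
\[
\E\big[|J_N-L_N\Sigma_R|\,\big|\,z\big]\le|e|_2\max_i\|\xi^{M^i}-\xi_R\|_{L^2(p^{M^i}(x_i,\cdot))}.
\]
By Lemma \ref{kernel}, the maximum tends to $0$ in probability when $N\to\infty$ and then $R\to\infty$. So $J_N$ is regular. Finally, for any event $\mathcal B$, the Cauchy--Schwarz inequality gives
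\[
\E[|J_N|1_{\{|e|_2\le K\}}1_{\mathcal B}]\le CK\,\E[L_N1_{\mathcal B}]^{1/2},
\]
which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove (ii) and (iii). For any finite list of times, the defect is taken relative to the law of $X$ at those times.

\step{First step: little defect is created in a short time}
Restart the particle system at a time $s$ from $\mu_s^{\otimes N}$. All preceding estimates apply to it with the same constants. Let $d_k(h)$ be the supremum of the defects of its laws at times $(s,r_1,\dots,r_k)$, over all $0\le s\le r_1\le\dots\le r_k\le(s+h)\wedge T$. Then $d_0=0$ and $d_k\le1$. By Lemma \ref{defect}(ii), $d_k\le d_{k+1}$.

Apply the identity of Lemma \ref{freeze} on $[r_{k-1},r_k]$, with $r_0=s$. It holds for all bounded continuous observables, so it is an identity between measures. It writes the law at times $(s,r_1,\dots,r_k)$ as a first term plus an integral over $\tau\ge1$.

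The first term is the law at times $(s,r_1,\dots,r_{k-1})$, extended by the Markov kernel $L_N\,(p^0)^{\otimes N}$ with $M=\theta_{r_{k-1}}$. By Lemmas \ref{lan} and \ref{defect}(iii), its defect is at most $d_{k-1}(h)$.

The integrand at $\tau$ is a marginal of $J_N\,(Q_N\otimes(p^0_{r,r_k})^{\otimes N})$, where $Q_N$ is the law at times $(s,r_1,\dots,r_{k-1},r',r)$. We apply Lemma \ref{defect}(iii) with $B_N=C|e|_2$, which is regular by \eqref{sums}. By \eqref{weights}, the defect of the integrand is at most $C_qw(\tau)\,d_{k+1}(h)^{1-1/q}$. Lemma \ref{defect}(i) now gives
\[
d_k(h)\le d_{k-1}(h)+C_qh^\gamma d_{k+1}(h)^{1-1/q},\qquad\text{hence}\qquad d_k(h)\le kC_qh^\gamma d_{k+1}(h)^{1-1/q}.
\]
For an integer $q\ge2$ we iterate this $q$ times. Since $\sum_{j<q}(1-1/q)^j\ge q/2$, we get
\begin{equation}\label{creation}
d_1(h)\le C_q\,h^{\gamma q/2}\qquad\text{for all }q\ge2,\ h\le1 .
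\end{equation}

\step{Second step: the defect vanishes}
We return to the system started at time $t_0=0$. Fix $k<n$. For $s\in[t_k,t_{k+1}]$, let $\Delta(s)$ be the defect of its law $Q_N$ at times $(t_0,\dots,t_k,s)$. We claim that
\begin{equation}\label{contraction}
\Delta(s+h)\le\Delta(s)+Ch^2\qquad(h\le1,\ s+h\le t_{k+1}).
\end{equation}
Let $m'$ be the law of $X$ at these times, and let $\rho'$ be the corresponding density \eqref{rho}. Put $\kappa'=\min_{j\le n+1}\kappa_j$. Choose a simple sequence $g\ge0$ with $\limsup_N\|Q_N-g_Nm'^{\otimes N}\|\le\Delta(s)+h^2$.

We first truncate $g$. For real numbers $R\ge0$ and $g>K>0$, considering the three possible positions of $R$ shows that
\[
|R-K|-|R-g|\le(g-K)\Big(\frac{2R}g-1\Big).
\]
We apply this with $R=dQ_N/dm'^{\otimes N}$ and use \eqref{test}. Replacing $g_N$ by $g_N\wedge K$ increases the limiting distance to $Q_N$ by at most
\[
\E\Big[(g_\infty-K)\Big(\frac{2\rho'}{g_\infty}-1\Big)1_{\{g_\infty>K\}}\Big]\le2\,\E[\rho'1_{\{2\rho'>K\}}]\le CK^{-\kappa'}.
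\]

Let $\mathsf T_N$ be the transition kernel of the particle system from $s$ to $s+h$. By the Markov property, the law at times $(t_0,\dots,t_k,s,s+h)$ is $Q_N\otimes\mathsf T_N$. Extending two measures by the same Markov kernel does not change their distance. So we may replace $Q_N$ by $(g_N\wedge K)\,m'^{\otimes N}$, at an asymptotic cost of at most $\Delta(s)+h^2+CK^{-\kappa'}$.

The kernel $\mathsf T_N$ depends only on the configuration at time $s$, whose law under $m'^{\otimes N}$ is $\mu_s^{\otimes N}$. Hence $m'^{\otimes N}\otimes\mathsf T_N$ has defect at most $d_1(h)$. Its product with the simple sequence $g_N\wedge K$ has defect at most $Kd_1(h)$. Dropping the observation at time $s$ by Lemma \ref{defect}(ii), we arrive at
\[
\Delta(s+h)\le\Delta(s)+h^2+CK^{-\kappa'}+Kd_1(h).
\]
The choice $K=h^{-2/\kappa'}$ and \eqref{creation} with $q$ large prove \eqref{contraction}.

Summing \eqref{contraction} over a partition whose mesh tends to $0$ gives $\Delta(t_{k+1})\le\Delta(t_k)$. The defect at time $0$ is zero. By induction on $k$ and Lemma \ref{defect}(ii), the sequence $(P_N)$ has defect zero.

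\step{Third step: identification}
Let $R_N=dP_N/dm^{\otimes N}$ and $\eps>0$. By the second step, there is a simple sequence $g$ satisfying the first of the inequalities
\begin{equation}\label{approx}
\limsup_N\E|R_N-g_N|\le\eps,\qquad\E|\rho-g_\infty|\le\eps .
\end{equation}
The second follows from the first by testing against simple sequences bounded by one and using \eqref{test}. In particular $(R_N)$ is uniformly integrable and converges in law to $\rho>0$. Le Cam's first lemma \cite[Lemma 6.4]{vdV} gives (iii).

Let $U_N=\frac1N\sum_{i<j}A(z_i,z_j)$, where $A=\sum_ka_k\,\phi_k\otimes\phi_k$. The terms with $k>l$ contribute at most $\frac12\sum_{k>l}a_k^2$ to the variance of $U_N$. Those with $k\le l$ sum to $\frac12\sum_{k\le l}a_k(\eta^N(\phi_k)^2-1)+o(1)$ in probability. By \eqref{logrho}, $\rho_N=\det_2(I-A)^{1/2}e^{U_N}$ therefore converges in law to $\rho$, jointly with $g_N$. Then \eqref{approx} gives $\limsup_N\E[|R_N-\rho_N|\wedge1]\le2\eps$. Since $\eps$ is arbitrary and $\rho>0$, this proves (ii) under $m^{\otimes N}$. By contiguity it also holds under $P_N$.
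\end{proof}

\section{An application: limit theorems over nonlinear functionals}

We return to the original system \eqref{particles}, under assumption \eqref{hyp}. Let $m^N=\frac1N\sum_i\delta_{z_i}$. The first corollary is a form of Le Cam's third lemma. It asks for no regularity or symmetry of the statistic.

\begin{corollary}[Transfer principle]\label{transfer}
Let $T_N$ be measurable maps from $\cZ^N$ to a Polish space. Suppose that, under $m^{\otimes N}$, $(T_N,\eta^N)$ converges in law to $(T_\infty,G)$, in the sense of finite-dimensional distributions for the second component. Then, for every bounded continuous $f$,
\[
\E\,f\big(T_N(V^1,\dots,V^N)\big)\longrightarrow\E[f(T_\infty)\,\rho].
\]
In particular, if $T_\infty$ is independent of $G$, the interaction does not affect the limit.
\end{corollary}

\begin{proof}
For simple $g$, $\int f(T_N)g_N\,dm^{\otimes N}\to\E[f(T_\infty)g_\infty]$. We conclude by \eqref{approx}.
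\end{proof}

\begin{corollary}[CLT over nonlinear functionals]\label{nonlinear}
Let $U$ be a measurable functional, $(c_N)$ real numbers and $\varphi\in L^2_0(m)$. Suppose that
\begin{equation}\label{linear}
\sqrt N\,\big(U(m^N)-c_N\big)-\eta^N(\varphi)\longrightarrow0\qquad\text{in probability under }m^{\otimes N}.
\end{equation}
Then $\sqrt N\,\big(U(\frac1N\sum_i\delta_{V^i})-c_N\big)$ converges in law to $\cN(0,\langle\varphi,\Gamma\varphi\rangle)$.

If $\Phi\in\cH$ does not depend on $x$, then $\sqrt N\,(\Phi(\mu^N_\cdot)-\Phi(\mu_\cdot))$ converges in law in $C(\R_+,\R)$ to a centred Gaussian process.
\end{corollary}

\begin{proof}
By contiguity \eqref{linear} also holds under $P_N$, and Theorem \ref{main}(i) applies. For $\Phi$, Lemma \ref{iid} gives \eqref{linear} at each time $t$, with $\varphi$ the centred version of $\ld\Phi(\mu_t,\cdot)$. This yields the convergence of the finite-dimensional distributions. Tightness on each $[0,T]$ follows from Proposition \ref{moments} and the comparison with the truncated system.
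\end{proof}

\begin{example}
Every functional covered by the i.i.d.\ theorem \cite[Theorem 3.1]{JT} satisfies \eqref{linear}. To see this, apply that theorem to $U$ minus its linear part at $m$. So the hypotheses on the functional that suffice for independent samples suffice for the particle system.

Condition \eqref{linear} also holds for functionals outside that theorem. One example is the quantile of order $v\in(0,1)$ of $\mu^N_t$, for $d=1$ and $t>0$, since $\mu_t$ has a positive continuous density \cite[Chapter 21]{vdV}. Another is the squared quadratic Wasserstein distance to a fixed measure, under the hypotheses of \cite{dBL}. There $c_N$ is the mean for an i.i.d.\ sample. Degenerate U-statistics with square integrable kernels, whose limits are not Gaussian, are covered by Corollary \ref{transfer}.
\end{example}

We finally determine how many particles are asymptotically independent. For mean-field Gibbs measures this question was studied in \cite{BZ}.

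\begin{corollary}
Let $P_{N,k}$ be the law of $(V^1,\dots,V^k)$. If $k/N\to\vartheta\in[0,1]$, then
\[
\|P_{N,k}-m^{\otimes k}\|\longrightarrow\Big\|\bigotimes_j\cN\big(0,1+\vartheta(\lambda_j-1)\big)-\bigotimes_j\cN(0,1)\Big\| .
\]
Unless $\Gamma=I$, propagation of chaos in total variation therefore holds if and only if $k=o(N)$.
\end{corollary}

\begin{proof}
The density of $P_{N,k}$ is $\E[R_N|z_1,\dots,z_k]$. We use \eqref{approx}, where $g$ may be taken uniformly continuous. Split $\eta^N$ into the independent contributions of the first $k$ and the last $N-k$ particles. They converge to $\sqrt\vartheta\,G$ and $\sqrt{1-\vartheta}\,G'$, with $G'$ an independent copy of $G$. Hence the distance converges to $\E|\E[\tilde\rho\,|\,G]-1|$, where $\tilde\rho$ is \eqref{rho} evaluated at $\sqrt\vartheta\,G+\sqrt{1-\vartheta}\,G'$. After reweighting by $\tilde\rho$, the $G(\phi_j)$ are independent centred Gaussian variables with variances $\vartheta\lambda_j+1-\vartheta$.
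\end{proof}

\section{Appendix}

We use the following classical facts on a uniformly elliptic operator whose coefficients are bounded, $\alpha$-H\"older in space and $\frac\alpha2$-H\"older in time. See \cite[Chapters 1, 3 and 9]{Fr}, and \cite{MPZ} for the two-sided bound. The transition density is the sum of the parametrix series and is a classical solution of the backward equation. With $h=t-s\le T$ and $\mathsf g=h^{-d/2}e^{-|y-x|^2/(Ch)}$, it satisfies
\begin{equation}\label{gauss}
|\nabla^k_xp_{s,t}|\le Ch^{-k/2}\mathsf g\quad(k=0,1,2),\qquad p_{s,t}\ge C^{-1}h^{-d/2}e^{-C|y-x|^2/h}.
\end{equation}
Solutions of the backward equation obey the interior Schauder estimates. All constants depend only on $d$, $T$, $\alpha$, the ellipticity and the H\"older norms. They are thus uniform in small $M$.

\begin{proof}[Proof of Lemma \ref{kernel}]
\step{First step: dependence on $M$}
The parametrix series is $p^M=\sum_{k\ge0}Z^M*(\Phi^M)^{*k}$, with space-time convolutions. Here $Z^M$ is the Gaussian kernel whose diffusion matrix is frozen at the terminal point. The kernel $\Phi^M$ is the difference between the true and the frozen generator, applied to $Z^M$.

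For $\eps_0$ small and $M$ complex with $|M|\le4\eps_0$, the real part of the inverse of the frozen matrix remains uniformly positive definite. So $Z^M$ and $\Phi^M$ are holomorphic in $M$ and satisfy the same bounds as in the real case, namely $|Z^M|\le C\mathsf g$ and $|\Phi^M|\le Ch^{\alpha/2-1}\mathsf g$. The series converges uniformly to a holomorphic function bounded by $C\mathsf g$. Cauchy's estimates give $|\partial^k_Mp^M|\le C\mathsf g$ for $k\le2$ and $|M|\le2\eps_0$. This proves (i). Differentiating $\int p^M\,dy=1$ shows that both scores are centred.

We next use Glaeser's inequality for nonnegative functions. For $|M|\le\eps_0$ and $0<\lambda\le\eps_0$, positivity and Taylor's formula give $|\partial_Mp^M|\le p^M/\lambda+C\lambda\mathsf g$. Taking $\lambda$ to be a small multiple of $(p^M/\mathsf g)^{1/2}$ yields $|S^M|^2\le C\mathsf g/p^M$. By \eqref{gauss},
\[
\int|S^M|^{2+\kappa}p^M\,dy\le C\int\mathsf g\,(\mathsf g/p^M)^{\kappa/2}\,dy\le C
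\]
for $\kappa$ small enough.

For fixed $s,t$, the difference $p^M-p^0$ is $O(|M|)$ uniformly. By the Schauder estimates it is bounded in $C^{2+\alpha}$ as a function of $x$. By interpolation, $D_xp^M\to D_xp^0$ uniformly. Together with (i) and the lower bound in \eqref{gauss}, this proves (iii).

\step{Second step: moments of $H^M$}
The exponents in the upper and lower bounds \eqref{gauss} differ, so we cannot simply divide one by the other. We instead look for a scale at which the density satisfies a doubling condition.

Fix $(s,x,t,y)$ and put $L^2=|y-x|^2/h$ and $u(r,z)=p^M_{r,t}(z,y)$. Let $\mathcal Q_\varrho=[s,s+\varrho^2]\times\overline B(x,\varrho)$ and $\varrho_j=2^{-j-1}\sqrt h$, and let $u_j$ be the maximum of $u$ on $\mathcal Q_{\varrho_j}$. By \eqref{gauss},
\[
u(s,x)\le u_j\le u_0\le e^{C_0(1+L^2)}u(s,x).
\]
Fix $K\ge1$. The first index $j\ge1$ with $u_{j-1}\le e^Ku_j$ therefore satisfies $j-1\le C_0(1+L^2)/K$. Put $\varrho=\varrho_j$. The interior Schauder estimates give
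\[
\varrho|\nabla u|+\varrho^2|\nabla^2u|+\varrho^2|\partial_ru|\le Ce^Ku_j\qquad\text{on }\mathcal Q_{3\varrho/2}.
\]
Let $(r_0,z_0)\in\mathcal Q_\varrho$ be a point where $u=u_j$. For some $\epsilon\in(0,\frac12)$ depending on $K$, we then have $u(r_1,\cdot)\ge u_j/2$ on $B(z_0,\epsilon\varrho)$, where $r_1=r_0+\epsilon\varrho^2$. Since $\epsilon\varrho^2\le r_1-s\le2\varrho^2$, the Chapman--Kolmogorov equation and the lower bound in \eqref{gauss} give
\[
u(s,x)=\int p^M_{s,r_1}(x,z)\,u(r_1,z)\,dz\ge u_j/C_K .
\]
Consequently $|Du(s,x)|\le C_K\varrho^{-2}u(s,x)$, that is,
\[
|H^M_{s,t}(x,y)|\le C_K\,4^{C_0L^2/K}.
\]
Given $q$, we choose $K$ large and integrate the $q$-th power against the upper bound in \eqref{gauss}. This completes the proof of (ii).
\end{proof}

\end{document}
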